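# Minimal Quantum Noise for Faraday Light Matter Interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The noise that spontaneous emission adds to a Faraday light matter interface is known for spin polarized alkali atoms. We determine how small it can be made when the internal atomic state is freely chosen and controlled. For far detuned light crossing an ensemble of optical depth $d$ once, we show that a memory based on polarimetry and feedback has fidelity at most $1-1/d$, and that open-loop probing gives a metrological gain of at most $d/2\pi$, both to leading order. Both constants are optimal. They are reached by using the nuclear spin to undo Raman flips of the electron. The memory limit is attained for every nuclear spin $I\ge1$, and the metrological limit for large $I$. Cesium allows a gain of $0.135\,d$. This improves on the $\sqrt d$ law for single-pass Faraday probing, and also on the value $d/4e$ for an ideal two-level atom without spin flips.

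## I. Introduction

Quantum networks and quantum sensors both require a strong coupling between light and long lived spins. The Faraday effect in atomic ensembles provides such a coupling [1], and it has been used for spin squeezing [2] and for storing light [3]. It is always accompanied by scattering into unobserved modes, and the balance between the two is set by the optical depth $d$.

Vasilyev, Hammerer, Korolev and Sørensen [4] derived the resulting decay and noise from the full level structure of alkali atoms polarized transversely to the beam. For the memory of Ref. [3] at large detuning they found the fidelity $\sqrt{2/3}\,(1-c_A/d)$, with $c_A=11/2$ or $41/12$ for cesium, depending on the polarization. The prefactor can be raised by first squeezing the spin. Raman spin flips, however, limit the gain from single-pass squeezing to order $\sqrt d$ [5].

Later work has sought better internal states. Norris *et al.* [6] introduced internal control, including superpositions of opposite stretched states, and left the ultimate limit open. A recent echo scheme improves the prefactor of the $\sqrt d$ law [7]. A gain linear in $d$ is known for closed transitions [8,9], where the optimum is $d/4e$ in our notation [9]. It is also known, up to a logarithm, for a double pass with quantum erasure, where a spin-1/2 model gave $d/(12.4+0.81\log d)$ [10].

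In this article we optimize over internal states and single atom control. We derive bounds that hold for any level structure, atom number and probing time, and we construct protocols for alkali atoms that meet them.

Several ingredients come from earlier work. Representing dephasing by classical noise is standard in noisy metrology [11]. The inequality in Appendix A is a standard estimate on Gaussian noise stability [12]. Stretched-state cat codes were proposed against optical pumping in quantum computation [13]. Nuclear spins and other ancillas have been used for repeated readout [14] and for error-corrected sensing [15], and Sec. V C borrows the idea of a weakly coupled code from Ref. [16]. What is new, to our knowledge, is the two limits for the interface and the proof that they can be reached.

Section II sets up the interaction and Sec. III defines the tasks. Section IV derives the bounds, and Sec. V gives the protocols. Section VI collects the results and can be read separately.

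## II. Effective interaction

We consider $N$ alkali atoms with nuclear spin $I$ and write $F=I+\frac12$. The probe propagates along $z$ and is polarized along $x$. We use the approximations of Ref. [4] for a dilute sample, in the limit where the detuning far exceeds the hyperfine splittings and absorption of the probe is negligible. This is the limit in which the values of $c_A$ above are quoted.

The polarizability then acts on the electron spin alone. Rotational symmetry fixes its form,

$$\alpha_{jk}=a\,\delta_{jk}+ib\,\epsilon_{jlk}\sigma_l . \tag{1}$$

The probe induces dipoles proportional to $a$, $ib\sigma_z$ and $-ib\sigma_y$ along $x$, $y$ and $z$. The first does not affect the spin. The other two scatter at equal rates, and we measure time in units of the inverse of this rate.

The $y$ dipole emits a fraction $\beta=\sigma_0/4A$ of its light into the forward mode. Here $\sigma_0=3\lambda^2/2\pi$ and $A$ is the beam area, so that

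$$d=N\sigma_0/A=4N\beta .$$

The forward $y$ polarized field has quadratures with $[X_L(t),P_L(t')]=i\delta(t-t')$ and vacuum correlations $\frac12\delta(t-t')$. The remaining modes are not observed and can be replaced by classical noise. The atoms and the forward light thus evolve under

$$H(t)=\sum_{i=1}^N\sigma_z^{i}\left[\sqrt{2\beta}\,P_L(t)+\sqrt{1-\beta}\,w_i(t)\right], \tag{2}$$

where the $w_i$ are independent white noises of unit strength. In addition, each atom has its hyperfine Hamiltonian $H_{\rm hf}$ and receives Raman kicks $\sigma_y$ at the times of a Poisson process of unit rate. Tracing out the light gives

$$\dot\rho=\beta\,\mathcal D\Big[\sum_i\sigma_z^i\Big]\rho+\sum_i\Big\{(1-\beta)\mathcal D[\sigma_z^i]\rho+\mathcal D[\sigma_y^i]\rho-i[H^i_{\rm hf},\rho]\Big\}, \tag{3}$$

with $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. We keep both hyperfine manifolds. The normalization is checked against Ref. [4] in Appendix E.

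## III. Coherent interaction

### A. Canonical operators

Equation (2) conserves $P_L$ and gives

$$X_L^{out}(t)=X_L^{in}(t)+\sqrt{2\beta}\sum_i\sigma_z^i(t). \tag{4}$$

For atoms polarized along $x$ in the upper manifold, $\sigma_z$ acts as $j_z/F$. Let $\mathbf J$ be the collective spin, and set $X_A=J_y/\sqrt{\langle J_x\rangle}$ and $P_A=J_z/\sqrt{\langle J_x\rangle}$. A pulse of duration $T$ yields

$$X_L^{out}=X_L^{in}+\kappa P_A^{in},\qquad X_A^{out}=X_A^{in}+\kappa P_L^{in}, \tag{5}$$

with $\kappa^2=dT/2F$. Spontaneous emission adds decay exponents $\Gamma_{x,y,z}$ for the spin components and Langevin terms $F_X,F_P$ for $X_A,P_A$. The exponents and the noise variances are multiples of $\kappa^2/d$, and their coefficients are the main result of Ref. [4].

### B. Figures of merit

Throughout, each segment of light crosses the ensemble once. Its $y$ polarization enters in vacuum, apart from the signal to be stored.

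A *memory* receives a coherent state in a real temporal mode $u(t)$. Its fidelity $\mathcal F$ is averaged over a Gaussian distribution of amplitudes, in the limit of infinite width. If one quadrature is stored perfectly and the other with added Gaussian noise of variance $V$, then $\mathcal F=(1+V)^{-1/2}$.

In *metrology* the probing is followed by a phase shift $\exp(-i\phi\sum_ih_i)$, with single atom generators $\|h_i\|\le1$. Atoms and transmitted light are then measured in any way. With $\mathcal Q$ the quantum Fisher information [17], we define the gain

$$G=\mathcal Q/4N . \tag{6}$$

Unentangled atoms have $G\le1$. For two-level atoms, $G$ bounds the inverse of the Wineland squeezing parameter.

## IV. Decoherence

### A. Example of decoherence

Suppose $\sum_i\sigma_z^i$ is measured for a time $T\ll1$. Relative to projection noise, shot noise leaves an uncertainty $1/dT$, while Raman kicks add a variance of order $T$. The best compromise gives $G\sim\sqrt d$. Without kicks the measured quantity is conserved, and only the contrast $e^{-2T}$ decays. Then $G\simeq dTe^{-4T}$, whose maximum is $d/4e$.

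### B. General method

The two kinds of scattering differ in an essential way. A Raman kick acts through a different operator than the signal, so it may be correctable. The noise $w_i$ acts through the same operator, and an atom responds only to the sum in the brackets of Eq. (2). Both bounds below use this fact alone. They therefore hold with any Hermitian operator in place of $\sigma_z$, and with any additional single atom noise.

### C. Light

Consider a memory in which the transmitted light is either measured in $X_L$, as in Refs. [3,4], or discarded. We allow any initial atomic state independent of the signal, any operations on the atoms, any feedback and any decoding.

Write $w_i=\bar w+w_i'$ with $\bar w=\sum_iw_i/N$. The Gaussian processes $\bar w$ and $\{w_i'\}$ are uncorrelated and hence independent. Equation (2) becomes

$$H=\sqrt{2\beta}\,\big[P_L(t)+\zeta(t)\big]\sum_i\sigma_z^i+\sqrt{1-\beta}\sum_iw_i'\sigma_z^i , \tag{7}$$

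where $\zeta=\sqrt{(1-\beta)/2\beta}\;\bar w$ is white noise of strength

$$\nu=\frac{1-\beta}{2N\beta}=\frac{2(1-\beta)}d .$$

The shift $P_L\to P_L+\zeta$ is equivalent to applying $\exp(i\int\zeta X_L\,dt)$ before the interaction and its inverse afterwards. The inverse is a function of $X_L$ and has no effect on the measurement.

The memory therefore acts on an input whose $P_L$ quadrature has already been displaced. For the signal mode the displacement is $\zeta_u=\int u\zeta\,dt$. It has variance $\nu$ and is independent of the displacements of all orthogonal modes. In particular, atoms that receive $\kappa P_L^{in}$ as in Eq. (5) also receive $\kappa\zeta_u$, so that for every internal state

$$\langle F_X^2\rangle\ge2(1-\beta)\,\kappa^2/d . \tag{8}$$

To bound the fidelity, let the input have mean quadratures $(x,p)$. Hand the memory the classical numbers $x$ and $p+\zeta_u$. This can only help, since it could prepare the displaced input from them.

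Given these numbers, $p$ is Gaussian with variance $\nu$. The best output has a fidelity equal to the largest eigenvalue of the conditional average of $|x,p\rangle\langle x,p|$. That average is a Gaussian state with variances $\frac12$ and $\frac12+\nu$. It is unitarily equivalent to a thermal state with $2\bar n+1=\sqrt{1+2\nu}$, whose largest eigenvalue is $1/(1+\bar n)$. Thus, for every $N$,

$$\boxed{\;\mathcal F\le\frac{2}{1+\sqrt{1+4(1-\beta)/d}}=1-\frac{1-\beta}d+O(d^{-2})\;} \tag{9}$$

### D. Atoms

For metrology, let the atoms start in a product state. During the probing we allow arbitrary single atom operations. They may be unitary or dissipative, depend on time, differ between atoms and use any finite number of auxiliary levels. We require only that they are *open loop*, meaning not conditioned on measurements of the light or of other atoms.

The Fisher information obeys $\mathcal Q\le4\,{\rm Var}(\sum_ih_i)$ [17]. This variance depends only on the reduced atomic state, for which $P_L$ is a classical white noise.

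Divide time into short steps, alternating Eq. (2) with the single atom operations. Atom $i$ is then driven by the standard Gaussian vector

$$B_i=\sqrt\beta\,W+\sqrt{1-\beta}\,W_i ,$$

where $W$ and $W_i$ collect the normalized increments of $P_L$ and $w_i$. For fixed noise the atoms remain in a product state $\bigotimes_i\rho_i(B_i)$. With $f_i(B)={\rm tr}[h_i\rho_i(B)]$ we obtain

$${\rm Var}\Big(\sum_ih_i\Big)=\sum_i{\rm Var}(h_i)+\sum_{i\ne j}{\rm Cov}\big(f_i(B_i),f_j(B_j)\big). \tag{10}$$

Each term of the first sum is at most one. In the second sum $|f_i|\le1$, and $B_i$ and $B_j$ have correlation $\beta$ in each component. Appendix A shows that this implies

$${\rm Cov}\big(f_i(B_i),f_j(B_j)\big)\le\frac2\pi\beta+\Big(1-\frac2\pi\Big)\beta^2 . \tag{11}$$

This estimate does not depend on the number of steps, so it survives the continuum limit. Inserting it in Eq. (10) and using $1-2/\pi<2/\pi$ gives

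$$\boxed{\;G\le1+(1+\beta)\frac d{2\pi}\;} \tag{12}$$

for every $N$ and every probing time. The usual final feedback rotation is covered, because it commutes with the phase shift and can be absorbed in the measurement.

## V. Correction of Raman scattering

We now interrupt the probing at intervals $\delta=T/K$ and apply the same *reset* to every atom. The reset is a fixed dissipative map, which we take to be ideal. The magnetic field is zero.

### A. Stretched states

Let $I\ge1$ and encode a pseudospin $\boldsymbol\tau$ in

$$|\pm\rangle=|F,m_z=\pm F\rangle,\qquad |+\rangle=|{\uparrow},I\rangle,\quad|-\rangle=|{\downarrow},-I\rangle . \tag{13}$$

Denote the projector on these states by $\Pi$. They are degenerate eigenstates of $H_{\rm hf}$, and $\sigma_z$ acts on them as $\tau_z$.

A kick takes $|\pm\rangle$ to $m_z=\pm(F-1)$. For both signs, the result has weight $p_F=1/2F$ in the upper manifold and $p_{F-1}=1-1/2F$ in the lower one. With $P_f$ the projector on manifold $f$, the operators

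$$W_f=P_f\,\sigma_y\Pi/\sqrt{p_f}\qquad(f=F,\,F-1)$$

are therefore isometries on the code. Their ranges are orthogonal to each other and to the code.

We choose the reset with Kraus operators $\Pi$, $W_F^\dagger$ and $W_{F-1}^\dagger$, completed arbitrarily on the remaining levels. After a kick and a delay $t$ the state has been multiplied by

$$e^{-iH_{\rm hf}t}\sigma_y\Pi=\sum_f\sqrt{p_f}\,e^{-iE_ft}\,W_f , \tag{14}$$

so the reset restores it exactly. As $K\to\infty$ the dynamics converges to Eq. (2), with $\sigma_z$ replaced by $\tau_z$ and with no kicks (Appendix B). This holds for any hyperfine splitting.

### B. Quantum memory

As in Ref. [4], we now take $N\to\infty$ at fixed $d$. We do not expand in the decay. Define

$$y=\sum_i\tau_y^i/\sqrt N,\qquad z=\sum_i\tau_z^i/\sqrt N,\qquad r=\langle\tau_x\rangle ,$$

so that $[y,z]=2ir$.

A flat pulse rotates atom $i$ about the $\tau_z$ axis by $2(\vartheta+\vartheta_i)$. Here $\vartheta=\sqrt{2\beta T}P_L$ is of order $N^{-1/2}$, and the $\vartheta_i$ are independent Gaussians of variance $T$. Expanding in $\vartheta$ and using $\langle\cos2\vartheta_i\rangle=e^{-2T}$ gives

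$$\begin{aligned}
X_L^{out}&=X_L^{in}+\sqrt{dT/2}\;z, & z^{out}&=z^{in},\\
y^{out}&=e^{-2T}y^{in}+\sqrt{2dT}\,r^{out}P_L^{in}+f, & r^{out}&=e^{-2T}r^{in}.
\end{aligned} \tag{15}$$

The noise is $f=N^{-1/2}\sum_i[\tau_y^i(\cos2\vartheta_i-e^{-2T})+\tau_x^i\sin2\vartheta_i]$. It is uncorrelated with the inputs and has variance $1-e^{-4T}$.

For short pulses and $r^{in}=1$ this is Eq. (5) with $\kappa^2=dT$ and

$$\Gamma_x=\Gamma_y=\langle F_X^2\rangle=2\kappa^2/d,\qquad\Gamma_z=\langle F_P^2\rangle=0 . \tag{16}$$

One Langevin force has disappeared, and the other saturates Eq. (8).

The storage follows the pre-squeezed version of the protocol in Ref. [3]:

1. Prepare $r=1$ and probe for a time $T_1$. Feeding back $X_L^{out}$ reduces the variance of $z$ to $1/(1+dT_1)$.
2. Rotate by $\pi/2$ about $\tau_x$, so that $y$ is the squeezed component.
3. Send the signal in a pulse of duration $T_2$. Measure $X_L^{out}$ and subtract it from $\sqrt{dT_2/2}\,z$ by feedback.

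The final contrast is $r=e^{-2(T_1+T_2)}$. The operators $X_A=y/(r\sqrt{2dT_2})$ and $P_A=\sqrt{dT_2/2}\,z$ form a canonical pair. By Eq. (15), $P_A=-X_L^{in}$ exactly, while $X_A$ equals $P_L^{in}$ plus noise of variance

$$V=\frac{e^{4T_1}}{2dT_2}\left[\frac1{1+dT_1}+e^{4T_2}-1\right]. \tag{17}$$

For $4T_1=2T_2=(2/d)^{1/3}$ we find $V=(2/d)\,[1+3(2/d)^{1/3}+O(d^{-2/3})]$. Hence

$$\boxed{\;\mathcal F=1-\frac1d-O(d^{-4/3})\;} \tag{18}$$

which meets the bound (9).

This canonical pair differs from the symmetric choice $y/\sqrt{2r}$, $z/\sqrt{2r}$ by a fixed, known squeezing. Reference [4] requires the symmetric choice, which means $dT_2r=1$. Under that constraint $T_1=1/6$ gives

$$1-\mathcal F\simeq\big(\tfrac32e^{1/3}+e^{2/3}\big)/d\approx4.04/d .$$

Setting $T_1=0$ gives the protocol of Ref. [4] itself. Then $V=\frac12e^{2T_2}$ with $T_2\simeq1/d$, and therefore $c_A=1/3$.

### C. Metrological gain

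To approach Eq. (12) we use all $n=2I+1$ nuclear levels $|k\rangle$. In this subsection the probe consists of pulses much shorter than the hyperfine period and separated by multiples of it, so that $H_{\rm hf}$ drops out. All results here hold at finite $N$.

The code states and the reset are

$$|k\rangle_L=\Big(\cos\frac{\theta_k}2|{\uparrow}\rangle+\sin\frac{\theta_k}2|{\downarrow}\rangle\Big)|k\rangle,\qquad
\mathcal R(\rho)=\Pi\rho\Pi+\Pi\sigma_y\rho\,\sigma_y\Pi , \tag{19}$$

where $\Pi$ now projects on the $|k\rangle_L$. The electron states are real, so $\sigma_y\Pi\sigma_y=1-\Pi$ and $\mathcal R$ preserves the trace. The light measures $M=\Pi\sigma_z\Pi={\rm diag}(\cos\theta_k)$.

After the last reset we apply the phase shift, with a generator $h$ acting on the code. We then read out

$$O=\sum_iM_i-\frac1{\mu T\sqrt{2\beta}}\int_0^TX_L^{out}\,dt,\qquad\mu=\frac{1-e^{-2\delta}}{2\delta}\ge1-\delta .$$

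Appendix C shows that at $\phi=0$

$${\rm Var}\,O\le\mu^{-2}\left[\frac1{4\beta T}+\frac{Nv}K\right],$$

with $v=1$ in general and $v=4\delta/3$ for the stretched states.

The phase shift does not change the record. Therefore $\partial_\phi\langle O\rangle=Ns$, where $s={\rm tr}(\rho_T\,i[h,M])$ and $\rho_T$ is the final state of one atom. The inequality $\mathcal Q\ge(\partial_\phi\langle O\rangle)^2/{\rm Var}\,O$ gives

$$G\ge\frac{\mu^2s^2/4}{1/dT+v/K}. \tag{20}$$

For the stretched states, with $h=\tau_y$, the contrast is exactly $e^{-2T}$ for any $K$ (Appendix C). Thus

$$G\ge\frac{\mu^2e^{-4T}}{1/dT+4T/3K^2}. \tag{21}$$

With $K=1$ this reproduces the $\sqrt d$ law. With $T=1/4$ it tends to $d/4e$ once $K\gg\sqrt d$, however large $N$ is.

The linear scaling does not need a coherent reset. Suppose flipped atoms are simply pumped back to the stretched state on their own side. Then Eq. (21) holds with $e^{-6T}$ in place of $e^{-4T}$, which gives $d/6e$.

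We do better with the full code. Take $\theta_k=\pi/2-\epsilon k$, and prepare the amplitudes familiar from phase estimation [18],

$$\psi_k=\sqrt{\frac2{n+1}}\,\sin\frac{\pi k}{n+1},\qquad k=1,\dots,n .$$

For $h$ we take the sign of the angle conjugate to $k$. Let $K\to\infty$, and then $\epsilon\to0$ at fixed $\eta=\epsilon^2T$. Appendix D shows that the right side of Eq. (20), optimized over $\eta$, tends to $c_nd/4$, where

$$c_n=\sup_{\eta>0}\frac{16\eta}{\pi^2}\Big(\sum_{q=1,3,5,\dots}g_q\,e^{-\eta q^2/2}\Big)^2,\qquad g_q=\sum_k\psi_k\psi_{k+q}. \tag{22}$$

These constants satisfy

$$c_n\ge\frac{16}{\pi^2e}\cos^2\frac\pi{n+1},\qquad c_8>0.54,\qquad\lim_{n\to\infty}c_n=\frac2\pi . \tag{23}$$

The first bound exceeds the two-level value $1/e$ for every $I\ge3/2$. Combining Eqs. (12) and (23), the supremum over nuclear spins and open-loop protocols obeys

$$\boxed{\;\frac d{2\pi}\le\sup G\le1+(1+\beta)\frac d{2\pi}\;} \tag{24}$$

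## VI. Summary

We have considered far detuned light making a single pass through $N$ atoms with optical depth $d=N\sigma_0/A$. In free space $\beta=d/4N$ is very small, and we drop it here.

For any internal state, the Langevin noise in the atomic quadrature that receives the signal is at least $2\kappa^2/d$. Encoding in the states $|F,\pm F\rangle$ along the beam, and resetting Raman flips, attains this value. It also removes the noise from the other quadrature.

The table compares this with the large detuning results of Ref. [4] for cesium, for light polarized parallel and orthogonal to the spin. The first three rows are in units of $\kappa^2/d$.

| | Ref. [4], parallel | Ref. [4], orthogonal | With reset, any $I\ge1$ | Lower bound |
|---|---|---|---|---|
| $\Gamma_x$ | $29/2$ | $29/4$ | $2$ | – |
| $\langle F_X^2\rangle$ | $29/4$ | $53/8$ | $2$ | $2$ |
| $\langle F_P^2\rangle$ | $29/4$ | $37/8$ | $0$ | $0$ |
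| $c_A$ | $11/2$ ($15/8$) | $41/12$ ($53/48$) | $1/3$ | – |

The values in parentheses include a noise correlation that the fidelity formula of Ref. [4] omits (Appendix E). They are the fair point of comparison.

With pre-squeezing, the optimal infidelity of a memory based on polarimetry and feedback is $1/d$ to leading order. The optimal open-loop metrological gain is $d/2\pi$ to leading order, and it is approached for large nuclear spin.

### A. Example of application

Take cesium, $I=7/2$, with $d=300$.

For the memory, Eq. (17) with $T_1=0.05$ and $T_2=0.1$ gives $\mathcal F=0.994$. The bound (9) is $0.997$.

For metrology, Eq. (21) with $K=20$ resets guarantees $G\ge25$, or 14.0 dB. The eight-level code approaches at least $0.135\,d=40.5$, or 16.1 dB. By Eq. (12), no open-loop protocol exceeds 16.9 dB.

## VII. Conclusion

Of the two processes that decohere the spin in a Faraday interface, only the one sharing its operator with the signal is unavoidable. We have computed the limits it sets on memory and metrology, and shown that the nuclear spin of alkali atoms suffices to remove the other. The same extra levels lift the gain above that of a closed two-level transition, by a factor of up to $2e/\pi$.

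Our results have definite limits. The protocols assume ideal resets, and a residual probability of logical spin flips would restore the $\sqrt d$ law at large enough $d$ [9]. For a given isotope we have only bracketed the best gain, which for cesium lies between $0.135\,d$ and $0.160\,d$ at large $d$. The bounds do not cover multiple passes, squeezed probes or the tensor interaction at small detuning. The bound on the gain also excludes feedback during the probing.

## Appendix A: Correlation of two atoms

Let $B,B'$ be standard Gaussian vectors with $\langle B_kB'_l\rangle=\beta\delta_{kl}$, and let $|f|,|g|\le1$. Expand $f=\sum_qf_q$ in Hermite polynomials of total degree $q$, and likewise $g$. Mehler's formula [12] gives

$${\rm Cov}\big(f(B),g(B')\big)=\sum_{q\ge1}\beta^q\langle f_q,g_q\rangle\le\frac12\sum_{q\ge1}\beta^q\big(\|f_q\|^2+\|g_q\|^2\big).$$

By orthogonality, $\sum_q\|f_q\|^2=\langle f^2\rangle\le1$.

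The linear part has the form $f_1=\|f_1\|\,\mathbf e\cdot B$ for a unit vector $\mathbf e$. Therefore

$$\|f_1\|=\langle f\;\mathbf e\cdot B\rangle\le\langle|\mathbf e\cdot B|\rangle=\sqrt{2/\pi}.$$

It follows that

$$\sum_{q\ge1}\beta^q\|f_q\|^2\le\beta\|f_1\|^2+\beta^2\big(1-\|f_1\|^2\big)\le\frac2\pi\beta+\Big(1-\frac2\pi\Big)\beta^2 .$$

The same holds for $g$, which proves Eq. (11).

## Appendix B: Frequent resets

Fix $N$ and $T$, and work in the interaction picture of $H_{\rm hf}$. We compare the true evolution with the ideal one, which has $\tau_z$ in Eq. (2) and no kicks, for the same realization of $P_L$ and the $w_i$.

In a round without a kick the two agree exactly. The probability that some atom is kicked twice in one round is at most $NK\delta^2/2=NT\delta/2$.

In a round with one kick they agree up to the kick. For the remaining time $t\le\delta$, each evolution is a unitary $U$ generated by unit white noise times an operator whose square is one. Hence $\langle U\rangle=e^{-t/2}$, and

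$$\langle(U-1)^\dagger(U-1)\rangle=2(1-e^{-t/2})\le\delta .$$

Replacing both unitaries by the identity thus costs an error $O(\sqrt\delta)$. After this replacement the reset undoes the kick exactly, by Eq. (14). A coherent signal adds a bounded drift to $P_L$, which contributes $O(\delta)$.

The mean number of kicks is $NT$, independently of $K$. The total error therefore vanishes as $\delta\to0$, uniformly in the hyperfine splitting. Both evolutions are diagonal in $P_L$, so this mean square convergence implies convergence of the joint state of atoms and light.

## Appendix C: Noise of the measurement record

All operations in Sec. V C conserve the nuclear labels, and $O$ is diagonal in them. We may therefore condition on the labels. Each round then begins with the electrons in the product state given by Eq. (19), independently of the past.

Within a round, $\sigma_z^i(t)=\sigma_z^i(0)\chi_i(t)$, where $\chi_i=\pm1$ changes sign at each kick and $\langle\chi_i(t)\rangle=e^{-2t}$. The average of $\sigma_z^i$ over a round thus has mean $\mu\cos\theta_{k_i}$ and variance at most one. These $NK$ averages are independent of each other and of $X_L^{in}$.

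By Eq. (4), $O$ has mean zero for every choice of labels. Shot noise contributes $1/(4\mu^2\beta T)$ to its variance. The atoms contribute at most $Nv/(\mu^2K)$, where $v$ bounds the variance of one average.

For the stretched states $\sigma_z^i(0)$ is sharp. If the first kick comes at time $t$, the average differs from its initial value by at most $2(1-t/\delta)$. The density of $t$ is at most one, so we may take

$$v=\int_0^\delta4(1-t/\delta)^2dt=4\delta/3 .$$

For the contrast, let $dB$ be the total noise increment in Eq. (2). Commuting the kicks to the left, a round with $m$ kicks acts as $\sigma_y^m\exp(-i\sigma_z\int\chi\,dB)$. The reset removes $\sigma_y^m$. For any kick times, $\int\chi\,dB$ is Gaussian with variance $\delta$, so the contrast falls by $e^{-2\delta}$ per round. Hence $|s|=2e^{-2T}$.

An incoherent reset also destroys the coherence when $m$ is odd. This gives a further factor $(1+e^{-2\delta})/2\ge e^{-\delta}$ per round.

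## Appendix D: The multilevel code

By Eq. (3), a single atom evolves under $\mathcal L=\mathcal D[\sigma_z]+\mathcal D[\sigma_y]$. For a state in the code,

$$\mathcal R(\sigma_y\rho\sigma_y)=\rho,\qquad\mathcal R(\sigma_z\rho\sigma_z)=M\rho M+S\rho S ,$$

where $S=\Pi\sigma_x\Pi={\rm diag}(\sin\theta_k)$. Since $\mathcal Re^{\delta\mathcal L}\rho=\rho+\delta\,\mathcal{RL}\rho+O(\delta^2)$, the limit $K\to\infty$ gives

$$(\rho_T)_{jk}=\psi_j\psi_k\exp\{-T[1-\cos(\theta_j-\theta_k)]\}.$$

As $\epsilon\to0$ this tends to $\psi_j\psi_ke^{-\eta(j-k)^2/2}$, and $M/\epsilon$ tends to $\hat k={\rm diag}(k)$.

Define $|\varphi\rangle=\sum_ke^{-ik\varphi}|k\rangle_L/\sqrt{2\pi}$ and

$$h=\int_{-\pi}^\pi{\rm sgn}(\varphi)\,|\varphi\rangle\langle\varphi|\,d\varphi .$$

The states $|\varphi\rangle$ resolve the identity on the code, so $\|h\|\le1$. The matrix elements are $h_{jk}=2/[i\pi(j-k)]$ for odd $j-k$, and zero otherwise. Thus $i[\hat k,h]$ has the entry $2/\pi$ at every odd distance, and

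$$\frac{|s|}\epsilon\to\frac4\pi\sum_{q=1,3,\dots}g_qe^{-\eta q^2/2}.$$

For $K\to\infty$, Eq. (20) reads $G\ge dTs^2/4$. This gives Eq. (22).

Since $s$ is linear in $h$, we may replace $h$ by an operator with eigenvalues $\pm1$ without lowering $|s|$. A final single atom unitary maps such an operator onto the physical generator $\sigma_z$.

To prove Eq. (23), note that all $g_q\ge0$ and that $g_1=\cos[\pi/(n+1)]$. Keeping only $q=1$ and setting $\eta=1$ gives the first bound.

For $n=8$ we have $g_1=0.9397$ and $g_3=0.5977$. With $\eta=4/5$, these two terms give $c_8\ge0.541$.

Finally, $2(1-g_q)$ is the squared distance between $\psi$ and its shift by $q$ sites. The triangle inequality gives $1-g_q\le q^2(1-g_1)$, so $g_q\to1$ as $n\to\infty$. Letting $\eta\to0$ afterwards,

$$\sqrt\eta\sum_{q=1,3,\dots}e^{-\eta q^2/2}\to\frac12\int_0^\infty e^{-x^2/2}dx=\sqrt{\pi/8}.$$

Hence $\liminf c_n\ge2/\pi$. The reverse inequality follows from Eq. (12) with $d\to\infty$ and $\beta\to0$.

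## Appendix E: Comparison with the uncorrected interface

For an atom polarized along $x$, both $\sigma_y$ and $\sigma_z$ flip the electron. With probability $1/2F$ the atom stays in the upper manifold and $j_x$ drops by one. Otherwise it leaves that manifold. Using $T=2F\kappa^2/d$,

$$\Gamma_x=2T\Big(\frac1{2F^2}+1-\frac1{2F}\Big)=\frac{2(2F^2-F+1)}F\,\frac{\kappa^2}d .$$

For $F=4$ the coefficient is $29/2$, in agreement with Ref. [4].

The fidelity formula of Ref. [4] contains the term $\frac23\langle F_P^2\rangle$. This results from adding the noise variances $\langle F_P^2\rangle$ of $P_A^{out}$ and $\frac13\langle F_P^2\rangle$ of $X_L^{out}$. Both noises, however, come from the same Langevin force, which enters with the weights $1$ and $1-t/T$. Their difference has weight $t/T$ and variance $\frac13\langle F_P^2\rangle$. At $\kappa=1$ one therefore obtains

$$\frac{c_A}d=\frac13\big(\langle F_X^2\rangle-\Gamma_X\big)+\frac16\langle F_P^2\rangle,\qquad\Gamma_X=\Gamma_y-\tfrac12\Gamma_x .$$

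The coefficients of Ref. [4] give $\Gamma_X=21/(4d)$ and $45/(8d)$ for the two polarizations. This leads to $c_A=15/8$ and $53/48$. Inserting Eq. (16) instead gives $c_A=1/3$, as found in Sec. V B.
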